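\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\triangleright}

\title[Shelves, twists \& left non-degenerate solutions]
{Shelves, twists \& left non-degenerate solutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Doikou, Rybo{\l}owicz and Stefanelli that the left non-degenerate solutions of the set-theoretic braid equation are exactly the twists of left shelves. We apply a classical triangular change of variables to a map that is not yet known to be a solution. One evaluation of the braid identity in the new variables then yields both implications of the theorem, together with the self-distributivity of the derived operation.
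\end{abstract}

\maketitle

\section{Introduction}

\noindent The Yang-Baxter equation comes from the work of Yang \cite{Yang} and Baxter \cite{Baxter} on exactly solvable models, and the study of its set-theoretic form was proposed by Drinfel'd \cite{Dr92}. Let $X$ be a non-empty set. For a map $r:X\times X\to X\times X$, put $r_1=r\times\id_X$ and $r_2=\id_X\times r$. We call $r$ a \emph{solution} if the \emph{braid identity}
\begin{equation}\label{eq:braid}
r_1r_2r_1=r_2r_1r_2
\end{equation}
holds on $X^3$. A map $r(a,b)=(\sigma_a(b),\tau_b(a))$, whether a solution or not, is \emph{left non-degenerate} if every $\sigma_a$ lies in the symmetric group $\Sym_X$. We never assume that $X$ is finite, or that $r$ or the maps $\tau_b$ are bijective.

Doikou, Rybo{\l}owicz and Stefanelli \cite[Theorem 2.15]{DRS} described all left non-degenerate solutions by two pieces of data: a self-distributive operation and a family of its automorphisms, called a twist. Their theorem has been used to study reflections and to construct solutions \cite{AMS,AS,AFMS}, and it has been extended in \cite{Doikou,MSW}. The proof in \cite{DRS} expands \eqref{eq:braid} into three component identities. Two chains of rewriting verify the second and third components, the first chain is reversed to obtain necessity, and a third chain shows that the maps $\sigma_a$ of a solution preserve its derived operation. The self-distributivity of that operation is quoted from the literature.

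The theorem has several close relatives. For bijective solutions that are non-degenerate on both sides, the derived solution is due to Soloviev \cite{Sol} and to Lu, Yan and Zhu \cite{LYZ}; see also the description by racks of Andruskiewitsch and Gra\~na \cite[Section 5]{AG}. Lebed and Vendramin \cite{LV} attached a shelf to every left non-degenerate solution, using diagrammatic methods, and Rump \cite{Ru19} encoded these solutions as q-cycle sets. Farinati \cite[Theorem 1.4]{Far} gave a criterion for an arbitrary left non-degenerate map to be a solution, in terms of its derived operation, by translating the three components of \eqref{eq:braid} one after another.

The aim of this note is to prove the whole theorem with one short computation. Our only tool is the bijection
\[
J(a,b,c)=\big(a,\ \sigma_a(b),\ \sigma_a\sigma_b(c)\big).
\]
Up to left-right conventions, it goes back to Etingof, Schedler and Soloviev \cite{ESS} and to \cite{LYZ,Sol}, and it is the \emph{guitar map} of \cite{LV}. The argument closest to ours is that of \cite[Theorem 2.3]{Sol}. There the invariance of the derived operation is first extracted from the component identities, and $J$ is used afterwards to conjugate the solution to its derived solution. Our contribution is to reverse this order. We conjugate by $J$ \emph{before} either invariance or self-distributivity is known, and these two properties then appear verbatim as the second and third entries of the braid identity. The second and third component identities in $\sigma$ and $\tau$, on which the computations of \cite{DRS} are spent, are never written down.

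Section \ref{sec:2} has two subsections. The first fixes the definitions. The second contains Theorem \ref{thm:main} and its proof, which relies on no earlier result, followed by a remark on the method and an example.

\section{Left shelves \& the braid identity}\label{sec:2}

\noindent In this section $\tr$ is an arbitrary binary operation on $X$, and $\varphi:X\to\Sym_X$, $a\mapsto\varphi_a$, is an arbitrary map. Self-distributivity is deliberately not assumed, as it will be one of the conclusions.

\subsection{Left shelves and twists}
We write $\Aut(X,\tr)$ for the group of all $f\in\Sym_X$ such that $f(a\tr b)=f(a)\tr f(b)$, for all $a,b\in X$.

\begin{defn}
The pair $(X,\tr)$ is a \emph{left shelf} if, for all $x,y,z\in X$,
\begin{equation}\label{eq:shelf}
z\tr(y\tr x)=(z\tr y)\tr(z\tr x).
\end{equation}
\end{defn}

To $\tr$ and $\varphi$ we attach the left non-degenerate map
\begin{equation}\label{eq:rphi}
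r_\varphi(a,b)=\Big(\varphi_a(b),\ \varphi^{-1}_{\varphi_a(b)}\big(\varphi_a(b)\tr a\big)\Big).
\end{equation}
It is convenient to read this formula without inverses:
\begin{equation}\label{eq:rule}
r_\varphi(a,b)=(u,v)\quad\Longleftrightarrow\quad
u=\varphi_a(b)\ \text{ and }\ \varphi_u(v)=u\tr a.
\end{equation}

\begin{defn}[{\cite[Definition 2.14]{DRS}}]
The map $\varphi$ is a \emph{twist} of the left shelf $(X,\tr)$ if $\varphi_a\in\Aut(X,\tr)$, for every $a\in X$, and
\begin{equation}\label{eq:twist}
\varphi_a\varphi_b=\varphi_u\varphi_v\qquad\text{whenever}\quad r_\varphi(a,b)=(u,v).
\end{equation}
\end{defn}

\noindent Substituting for $u$ and $v$ from \eqref{eq:rphi} gives the form in which \eqref{eq:twist} is written in \cite{DRS}.

\subsection{Left non-degenerate solutions as twisted shelves}
The next statement contains \cite[Theorem 2.15]{DRS}, in which $(X,\tr)$ is taken to be a left shelf from the outset; compare also \cite[Theorem 1.4]{Far}.

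\begin{thm}\label{thm:main}
Let $\tr$ be a binary operation on $X$ and let $\varphi:X\to\Sym_X$. Then $r_\varphi$ is a solution if and only if $(X,\tr)$ is a left shelf and $\varphi$ is a twist of it. Every left non-degenerate solution on $X$ is of the form $r_\varphi$, for a left shelf $(X,\tr)$ and a twist $\varphi$.
\end{thm}

\begin{proof}
Write $r=r_\varphi$. For $a,b,c\in X$, put $r(a,b)=(u,v)$ and $r(b,c)=(p,q)$. The first entries of $r_1r_2r_1(a,b,c)$ and $r_2r_1r_2(a,b,c)$ are $\varphi_u\varphi_v(c)$ and $\varphi_a\varphi_b(c)$, respectively. Hence each side of the claimed equivalence implies \eqref{eq:twist}, and we may assume that \eqref{eq:twist} holds.

Introduce the new variables
\[
(x,y,z)=J(a,b,c):=\big(a,\ \varphi_a(b),\ \varphi_a\varphi_b(c)\big).
\]
The map $J$ is a bijection of $X^3$, since one can solve uniquely for $a$, $b$ and $c$ in turn. Let $\tr_x$ be the operation $\tr$ transported along $\varphi_x$, that is,
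\[
z\tr_x y:=\varphi_x\big(\varphi_x^{-1}(z)\tr\varphi_x^{-1}(y)\big).
\]
Thus $\tr_x$ coincides with $\tr$ if and only if $\varphi_x\in\Aut(X,\tr)$. By \eqref{eq:rule} and \eqref{eq:twist},
\begin{align*}
Jr_1(a,b,c)&=J(u,v,c)=\big(u,\ u\tr a,\ \varphi_a\varphi_b(c)\big)=(y,\ y\tr x,\ z),\\
Jr_2(a,b,c)&=J(a,p,q)=\big(a,\ \varphi_a(p),\ \varphi_a(p\tr b)\big)=(x,\ z,\ z\tr_x y),
\end{align*}
where we used $u=\varphi_a(b)=y$ and $\varphi_a(p)=\varphi_a\varphi_b(c)=z$. So the maps $s_i:=Jr_iJ^{-1}$ are
\begin{equation}\label{eq:s}
s_1(x,y,z)=(y,\ y\tr x,\ z),\qquad s_2(x,y,z)=(x,\ z,\ z\tr_x y),
\end{equation}
and $r$ is a solution if and only if $s_1s_2s_1=s_2s_1s_2$. From \eqref{eq:s},
\begin{equation}\label{eq:key}
\begin{aligned}
s_1s_2s_1(x,y,z)&=s_1\big(y,\ z,\ z\tr_y(y\tr x)\big)
&&=\big(z,\ z\tr y,\ z\tr_y(y\tr x)\big),\\
s_2s_1s_2(x,y,z)&=s_2\big(z,\ z\tr x,\ z\tr_x y\big)
&&=\big(z,\ z\tr_x y,\ (z\tr_x y)\tr_z(z\tr x)\big).
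\end{aligned}
\end{equation}
The second entries agree for all $x,y,z$ exactly when every $\tr_x$ equals $\tr$, that is, when every $\varphi_x$ is an automorphism. In that case the subscripts may be erased, and equality of the third entries is \eqref{eq:shelf}. This proves the equivalence.

Finally, let $r(a,b)=(\sigma_a(b),\tau_b(a))$ be a left non-degenerate solution. Put $\varphi_a:=\sigma_a$ and define $u\tr a:=\sigma_u(\tau_b(a))$, where $b=\sigma_a^{-1}(u)$. Then $r=r_\varphi$ by \eqref{eq:rule}. By the equivalence just proved, $(X,\tr)$ is a left shelf and $\varphi$ is a twist.
\end{proof}

\begin{rem}
Formulas \eqref{eq:s} need only the first component of the braid identity. At that stage $s_2$ still depends on the entry $x$ which it leaves fixed, and it is the braid identity itself that removes this dependence. The second entries in \eqref{eq:key} therefore replace the invariance computations in the proofs of \cite[Theorem 2.3(i)]{Sol} and \cite[Theorem 2.15]{DRS}. The third entries replace the longest computation in the latter proof. They also show that the derived operation of a solution is self-distributive \cite[Proposition 5.7]{LV}, a fact which \cite{DRS} uses as an input.
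\end{rem}

We close by checking that none of the three conditions met in the proof follows from the other two.

\begin{exa}
Let $X=\mathbb{Z}/2\mathbb{Z}$.
\begin{enumerate}
\item Take $a\tr b=b$ and $\varphi_a(b)=a+b$. Then $(X,\tr)$ is a left shelf and every $\varphi_a$ is an automorphism. Since $r_\varphi(0,1)=(1,1)$ and $\varphi_0\varphi_1\neq\varphi_1\varphi_1$, condition \eqref{eq:twist} fails.
\item Take $a\tr b=0$ and $\varphi_a(b)=b+1$. Then \eqref{eq:shelf} and \eqref{eq:twist} hold, but $z\tr_x y=1$ for all $x,y,z$, so no $\varphi_x$ is an automorphism.
\item Take $a\tr b=a+1$ and $\varphi_a=\id_X$. Then \eqref{eq:twist} holds and every $\varphi_a$ is an automorphism, but the two sides of \eqref{eq:shelf} are $z+1$ and $z$.
\end{enumerate}
\end{exa}

\end{document}
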